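# An elementary proof of the Agol–Benson eigenvalue bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol and Benson bounded the Laplace eigenvalues of a closed manifold by those of Sturm–Liouville problems that depend on the Cheeger constant. Their proof uses the regularity theory of isoperimetric hypersurfaces, the Heintze–Karcher theorem, and the slicing and approximation of currents. We give a short proof of the full theorem that uses none of these. The idea is to minimize the volume of a thin collar instead of the perimeter. The mean curvature bound then becomes a comparison of two volumes, which needs no smoothness.

## 1. The theorem

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and put $m=n-1$. Assume $\mathrm{Ric}\ge-m\delta^2$ with $\delta\ge0$. Let $0=\lambda_0(M)<\lambda_1(M)\le\cdots$ be the eigenvalues of $-\Delta=-\operatorname{div}\nabla$. Write $|E|$ for volume and $\operatorname{Per}E$ for perimeter. The Cheeger constant is
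$$h=\inf\frac{\operatorname{Per}E}{\min(|E|,|M\setminus E|)},$$
where $E$ ranges over smooth domains. As in [4], fix a partition $M=A\sqcup B$ into sets of finite perimeter that attains $h$, and put
$$v=\min(|A|,|B|)>0,\qquad P=\operatorname{Per}A=\operatorname{Per}B=hv .$$
Let $\Sigma$ be the interface and $\Sigma^0$ its smooth part. Let $H$ be the mean curvature of $\Sigma^0$, that is, the average of its principal curvatures.

For $\upsilon\ge0$ define
$$J(t)=J_\upsilon(t)=\Big(\cosh\delta t+\upsilon\,\frac{\sinh\delta t}{\delta}\Big)^{m},$$
read as $(1+\upsilon t)^m$ when $\delta=0$. Define $T$ by $h\int_0^TJ=1$, and set
$$w_1=J,\qquad w_2(t)=1-h\int_0^tJ .$$
For $i=1,2$, let $\lambda_1(\omega_i)<\lambda_2(\omega_i)<\cdots$ be the eigenvalues of the problem
$$\omega_i:\qquad -(Ju')'=\lambda w_iu\ \text{ on }(0,T),\qquad u(0)=u'(T)=0 .$$

**Theorem** (Agol [1]; Benson [4, Theorem 1.4]). *If $|H|\le\upsilon$ on $\Sigma^0$, then*
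$$\lambda_1(M)\le\lambda_1(\omega_1),\qquad \lambda_k(M)\le\lambda_{\lceil (k+1)/2\rceil}(\omega_2)\quad\text{for all }k\ge1 .$$

We prove these bounds under the following hypothesis, which includes Benson's.

> **(H)** Either $\upsilon\ge h/m$, or $\Sigma$ is a smooth hypersurface with $|H|\le\upsilon$ near at least one of its points.

For Agol's choice $\upsilon=h/m$, no smoothness of $\Sigma$ is used at all.

### Previous work

Buser [6] proved $\lambda_1(M)\le2m\delta h+10h^2$. Agol improved this to the first inequality of the theorem. Benson put it in Sturm–Liouville form and proved the second.

Benson's is the only complete proof of the theorem that I know. It bounds the areas of the level sets of $\operatorname{dist}(\cdot,\Sigma)$ from above and below.

- The upper bound applies the Heintze–Karcher theorem [15] to the possibly singular $\Sigma$. This is justified by deep regularity theorems [2, 14, 21].
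- The lower bound uses slicing of currents, Federer's approximation theorem and smoothing of polyhedral chains.

The short outline in [5, §3] takes the upper bound, and the admissibility of the level sets as competitors, as given.

Buser-type inequalities have also been proved without regularity theory, by coverings [6, 9] and by heat flow [16, 11]. Liu [17] treats higher eigenvalues when $\delta=0$. These arguments give different bounds. For example, when $\delta=\upsilon=0$ the theorem gives $\lambda_1\le\pi^2h^2/4$, with equality for the flat square torus, while the constant in [11] is just below $\pi$.

### What is new

The proof rests on one estimate.

**Tube Lemma.** *Assume* (H), *and let $D$ be $A$ or $B$. There is a $1$-Lipschitz function $\rho\ge0$ on $M$, vanishing almost everywhere outside $D$, such that*
$$\int_D\varphi(\rho)\le P\int_0^\infty\varphi\,J\,dt\qquad\text{for all Borel }\varphi\ge0. \tag{1}$$

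Section 3 deduces the theorem from (1) in half a page. The test functions and the idea of a two-sided estimate are Agol's and Benson's. Here both weights come from a single tail bound, and currents, Dirichlet eigenvalues and oscillation theory are not needed.

A reader who grants the regularity theory used in [4] gets (1) in a few lines (Section 4). The main new argument, in Section 5, proves (1) from textbook facts alone. Either section completes the proof.

Inequality (1) itself is of Heintze–Karcher type and is not new. Versions for nonsmooth spaces are proved in [20, 3], using the theory of RCD spaces. To my knowledge the proof in Section 5 is new. It borrows four ideas:

- collar volumes as approximate perimeters (see [8]);
- penalization to select a given minimizer [10];
- Struwe's monotonicity trick [23];
- touching a distance function by a smooth function [7, 20, 3].

## 2. Textbook facts

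Besides the min–max principle and the area formula, we use the following.

**(F1) Perimeter** ([18]; on manifolds, [22]). Perimeter is lower semicontinuous under $L^1$ convergence. Every set of finite perimeter is an $L^1$ limit of smooth compact domains whose perimeters converge to its own. Hence, for every measurable $E$,
$$\operatorname{Per}E\ge h\min(|E|,|M\setminus E|). \tag{2}$$
For Lipschitz $f$ and Borel $\varphi\ge0$, the coarea formula reads
$$\int_M\varphi(f)|\nabla f|=\int_{\mathbb R}\varphi(t)\operatorname{Per}\{f>t\}\,dt .$$

**(F2) The Riccati inequality** [12]. Let $\Gamma$ be a smooth hypersurface with unit normal $\nu$. Let $N(p,s)=\exp_p(s\nu)$, and let $j(p,s)$ be the absolute Jacobian of $N$. Suppose $N(p,\cdot)$ is a shortest path from $\Gamma$ on $[0,t]$. Then $j(p,\cdot)>0$ on $[0,t)$, and $\beta=\frac1m\partial_s\log j(p,\cdot)$ satisfies $m\beta(0)=\operatorname{div}_\Gamma\nu$ and
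$$\beta'\le\delta^2-\beta^2 . \tag{3}$$
The function $J_\upsilon'/(mJ_\upsilon)$ satisfies (3) with equality and starts at $\upsilon$. So for any solution of (3), on its interval of definition,
$$\beta(s_0)\le\upsilon\quad\Longrightarrow\quad m\beta(s_0+s)\le (J_\upsilon'/J_\upsilon)(s)\quad(s\ge0). \tag{4}$$
The reversed function $s\mapsto-\beta(t-s)$ also satisfies (3).

**(F3) Distance functions** ([19]; [13, Chapter 6]). Let $K$ be compact and nonempty, and let $d=\operatorname{dist}(\cdot,K)$. On $M\setminus K$ we have $|\nabla d|=1$ almost everywhere, so the level sets $\{d=t\}$ with $t>0$ are null.

Moreover $d$ is locally semiconcave on $M\setminus K$. By Alexandrov's theorem it has a second-order Taylor expansion almost everywhere there. The resulting pointwise Laplacian is locally bounded above, and the distributional Laplacian is at most the pointwise one.

**(F4) First variation** [18, 22]. This is needed only when $\upsilon<h/m$. If $\Phi_s$ is the flow of a smooth vector field $X$, then uniformly in $E$,
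$$|\Phi_sE|=|E|+s\int_E\operatorname{div}X+O(s^2),\qquad \operatorname{Per}\Phi_sE=\operatorname{Per}E+s\,\kappa(E)+O(s^2)\operatorname{Per}E .$$
Here $\kappa(E)$ is the integral of $\operatorname{div}X-\langle\nabla_{\nu_E}X,\nu_E\rangle$ against the perimeter measure of $E$, and $\nu_E$ is the outer normal. If $E_i\to E$ in $L^1$ and $\operatorname{Per}E_i\to\operatorname{Per}E$, then $\kappa(E_i)\to\kappa(E)$ (Reshetnyak's continuity theorem).

## 3. The Tube Lemma implies the theorem

Let $D$ and $\rho$ be as in the lemma. For $0\le t\le T$, inequality (1) gives the tail bound
$$|\{\rho>t\}|\ge|D|-P\int_0^tJ\ge v\,w_2(t). \tag{5}$$
Also $|\{\rho\le t\}|\ge|M\setminus D|\ge v\ge v\,w_2(t)$. So (2) gives $\operatorname{Per}\{\rho>t\}\ge P\,w_2(t)$.

Let $g\in C^1[0,T]$ satisfy $g(0)=g'(T)=0$. Extend $g$ by the constant $g(T)$ and put $f=g(\rho)$. This function is Lipschitz, and $f$ and $\nabla f$ vanish almost everywhere outside $D$. By (1),
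$$\int_M|\nabla f|^2\le\int_Dg'(\rho)^2\le P\int_0^Tg'^2J. \tag{6}$$
By the coarea formula,
$$\int_Mf^2\ge\int_Mg(\rho)^2|\nabla\rho|\ge P\int_0^Tg^2w_2 . \tag{7}$$
If $g$ is nondecreasing, we can instead use (5) directly and integrate by parts. Since $w_2'=-hw_1$ and $w_2(T)=0$,
$$\int_Mf^2=\int_0^T(g^2)'(t)\,|\{\rho>t\}|\,dt\ge v\int_0^T(g^2)'w_2=P\int_0^Tg^2w_1 . \tag{8}$$

*The bound by $\omega_2$.* Let $g$ range over the span of the first $\ell$ eigenfunctions of $\omega_2$, so that $\int g'^2J\le\lambda_\ell(\omega_2)\int g^2w_2$. By (6) and (7), the functions $f$ form an $\ell$-dimensional space on which the Rayleigh quotient is at most $\lambda_\ell(\omega_2)$. The spaces for $D=A$ and $D=B$ are orthogonal for both $\int f^2$ and $\int|\nabla f|^2$. Their sum has dimension $2\ell$, so min–max gives $\lambda_{2\ell-1}(M)\le\lambda_\ell(\omega_2)$. For $\ell=\lceil(k+1)/2\rceil$ we have $k\le2\ell-1$, as required.

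*The bound by $\omega_1$.* Let $u$ be a first eigenfunction of $\omega_1$ and put $g(t)=\int_0^t|u'|$. Then $g$ is nondecreasing, $g'^2=u'^2$ and $g^2\ge u^2$. By (6) and (8), $f$ has Rayleigh quotient at most $\lambda_1(\omega_1)$. Using both sides again gives $\lambda_1(M)\le\lambda_1(\omega_1)$. ∎

## 4. The Tube Lemma, if regularity is granted

This section is not used in Section 5. It records the Heintze–Karcher argument under the inputs of [4], namely $|H|\le\upsilon$ on $\Sigma^0$ and the following facts from [2, 14, 21]:

- up to null sets, $A$ and $B$ are open with common boundary $\Sigma$;
- $\Sigma^0$ has area $P$, with $A$ on one side and $B$ on the other;
- every point of $\Sigma$ nearest to a point of $M\setminus\Sigma$ lies in $\Sigma^0$.

Take $\rho=\operatorname{dist}(\cdot,M\setminus D)$, and apply (F2) to $\Gamma=\Sigma^0$ with the normal pointing into $D$. The set $\Omega=\{(p,s):\rho(N(p,s))=s>0\}$ is mapped by $N$ onto $D$. On $\Omega$ we have $j(p,s)\le J(s)$, by (4). The area formula gives
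$$\int_D\varphi(\rho)\le\int_\Omega\varphi(s)\,j(p,s)\,dp\,ds\le P\int_0^\infty\varphi J .\qquad∎$$

## 5. The Tube Lemma without regularity

Hypothesis (H) is symmetric in $A$ and $B$, so we may take $D=B$. Fix $\varepsilon>0$.

We replace $A$ by a nearby compact set $K$ that minimizes the volume of its collar of width $r$, plus a penalty. Cutting a piece $S$ out of $K$ adds at most $S$ to the collar and releases a piece $U$ on the far side. By minimality, $U$ cannot be much larger than $S$. This is the mean curvature bound we need.

### Step 1. Almost minimality of $A$

*There is $\eta\in(0,v)$ such that*
$$\operatorname{Per}E\ge P-m(\upsilon+\varepsilon)\,|E\triangle A|\qquad\text{whenever }|E\triangle A|\le\eta. \tag{9}$$

If $m\upsilon\ge h$, this is immediate, since (2) gives $\operatorname{Per}E\ge h(v-|E\triangle A|)$.

Otherwise, choose a vector field $X$ supported near the smooth point in (H). On $\Sigma$ let it be a nonnegative multiple of $\nu_A$, with total flux $1$. Then $\int_A\operatorname{div}X=1$ and $|\kappa(A)|\le m\upsilon$.

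Suppose that sets $E_i$ violate (9) and that $\tau_i=|E_i\triangle A|\to0$. Lower semicontinuity gives $\operatorname{Per}E_i\to P$. By (F4) there are $s_i$ with $|\Phi_{s_i}E_i|=|A|$ and $|s_i|\le(1+o(1))\tau_i$. By (2) and (F4), for large $i$,
$$P\le\operatorname{Per}\Phi_{s_i}E_i\le\operatorname{Per}E_i+(m\upsilon+o(1))\tau_i<P,$$
a contradiction.

### Step 2. A minimizing collar

Put $\Lambda=m(\upsilon+2\varepsilon)$. For $r>0$ and a nonempty compact set $K$, write $d=\operatorname{dist}(\cdot,K)$ and define
$$e_r(K)=|B\cap\{d<r\}|+|A\cap\{d>0\}|,\qquad \mathcal E_r(K)=|\{0<d<r\}|+\Lambda r\,e_r(K).$$
Let $\gamma(r)$ be the infimum of $\mathcal E_r(K)$ subject to $e_r(K)\le\eta$.

For a smooth compact domain $K$, as $r\to0$,
$$e_r(K)\to|K\triangle A|,\qquad \mathcal E_r(K)/r\to\operatorname{Per}K+\Lambda|K\triangle A| .$$
By (F1), competitors therefore exist for all small $r$, and $\limsup_{r\to0}\gamma(r)/r\le P$.

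The infimum is attained. Indeed, a minimizing sequence has a Hausdorff-convergent subsequence, along which the distance functions converge uniformly. The three sets above are defined by strict inequalities on $d$, so $e_r$ and $\mathcal E_r$ are lower semicontinuous by Fatou's lemma.

For $0<s<r$ we have $|\{d\le s\}\triangle A|\le e_r(K)$. So the coarea formula and (9) give, for every competitor,
$$\mathcal E_r(K)=\int_0^r\operatorname{Per}\{d\le s\}\,ds+\Lambda r\,e_r(K)\ge r\big(P+m\varepsilon\,e_r(K)\big).$$
Hence minimizers satisfy $e_r(K)\to0$ as $r\to0$.

The function $\gamma$ is nonnegative and nondecreasing. Thus $\int_0^{r_0}\gamma'\le\gamma(r_0)<(P+\varepsilon)r_0$ for all small $r_0$. It follows that there are arbitrarily small $r$ at which $\gamma'(r)$ exists and is at most $P+\varepsilon$. **Fix such an $r$ and a minimizer $K$**, with $r$ so small that
$$e_r(K)<\min(\eta,\varepsilon),\qquad\delta^2r\le\varepsilon .$$
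The set $K$ also competes for $\gamma(r-s)$, so $|\{r-s\le d<r\}|\le\gamma(r)-\gamma(r-s)$. Therefore
$$\limsup_{s\downarrow0}\frac{|\{r-s\le d<r\}|}{s}\le P+\varepsilon . \tag{10}$$

### Step 3. The Laplacian of $d$

Put $\tilde J=J_{\upsilon+3\varepsilon}$. *If $d$ has a second-order expansion at $x$ and $t=d(x)>r$, then*
$$\Delta d(x)\le(\tilde J'/\tilde J)(t-r). \tag{11}$$

*A touching set.* Fix $\theta>0$. In normal coordinates $z$ at $x$, let $\psi$ be the second-order Taylor polynomial of $d$ minus $\theta|z|^2/2$. On a small closed ball about $x$ we have $\psi<d$ except at $x$. Let $W$ be the part of this ball where $\psi\ge t$. Then $d\ge t$ on $W$, with equality only at $x$. In particular, $d_W=\operatorname{dist}(\cdot,W)$ is at least $t$ on $K$.

Near $x$, the boundary of $W$ is a smooth hypersurface $\Gamma$ with outer normal $\nu=-\nabla\psi/|\nabla\psi|$. Define $N$ and $j$ as in (F2). The Hessian of $d$ at $x$ vanishes in the direction $\nabla d$, because $d$ is affine along the shortest geodesic from $x$ to $K$. Hence
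$$-\operatorname{div}_\Gamma\nu(x)=\Delta d(x)-m\theta . \tag{12}$$

*The cut.* For small $\sigma\in(0,r)$ put
$$S=K\cap\{d_W<t+\sigma\},\qquad U=\{0<d<r\}\cap\{d_W<t-r+\sigma\}.$$
The set $K\setminus S$ is compact, and $e_r(K\setminus S)\le e_r(K)+|S|$. Since $S\subset\{t\le d_W<t+\sigma\}$, we have $|S|\to0$ as $\sigma\to0$. So $K\setminus S$ is a competitor for small $\sigma$.

Every point of $U$ is at distance greater than $r$ from $K\setminus S$. Passing from $K$ to $K\setminus S$ therefore removes $U$ from the collar and adds at most $S$. By minimality,
$$|U|\le(1+\Lambda r)\,|S| . \tag{13}$$
The set $U$ is open and meets the shortest geodesic from $x$ to $K$. So (13) also shows that $|S|>0$.

*From volumes to Jacobians.* If $p\in W$ is nearest to a point of $S$, then $d(p)<t+\sigma$. Such points $p$ tend uniformly to $x$ as $\sigma\to0$. So for small $\sigma$ we have $S=N(\Omega)$, where
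$$\Omega=\{(p,s)\in\Gamma\times[t,t+\sigma):\ N(p,s)\in K,\ d_W(N(p,s))=s\}.$$
The map $(p,s)\mapsto N(p,s-r)$ is injective on $\Omega$, because an interior point of a shortest path from $W$ has a unique shortest path to $W$. On its image, $d_W<t-r+\sigma$ and $r-\sigma<d\le r$. Thus the image lies in $U$, up to the null set $\{d=r\}$. The area formula and (13) give
$$\int_\Omega j(p,s-r)\le|U|\le(1+\Lambda r)|S|\le(1+\Lambda r)\int_\Omega j(p,s).$$
Since $|S|>0$, the set $\Omega$ has positive measure. So $j(p,s-r)\le(1+\Lambda r)j(p,s)$ at some point of $\Omega$. Letting $\sigma\to0$, we obtain
$$j(x,t-r)\le(1+\Lambda r)\,j(x,t). \tag{14}$$

*Riccati comparison.* On $[0,t]$, the curve $N(x,\cdot)$ is the shortest geodesic from $x$ to $K$. It is also a shortest path from $W$, since $d_W\ge t$ on $K$. So $j(x,\cdot)$ is positive on $[0,t)$, and by (14) also at $t$. The function
$$\beta(s)=\frac1m\,\frac{d}{ds}\log j(x,t-s),\qquad0\le s\le t,$$
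satisfies (3). By (14), its mean over $[0,r]$ is at most $\Lambda/m=\upsilon+2\varepsilon$. As $\beta'\le\delta^2$ and $\delta^2r\le\varepsilon$, we get $\beta(r)\le\upsilon+3\varepsilon$. Now (12) and (4) give
$$\Delta d(x)-m\theta=m\beta(t)\le(\tilde J'/\tilde J)(t-r).$$
Letting $\theta\to0$ proves (11).

### Step 4. Integration

By (11) and (F3), $\Delta d\le b(d)$ in the sense of distributions on $\{d>r/2\}$. Here $b(t)=(\tilde J'/\tilde J)(t-r)$ for $t>r$, and $b$ is a sufficiently large constant on $(r/2,r]$.

Let $a(t)=\operatorname{Per}\{d>t\}$. Test the inequality against $\chi(d)$, where $0\le\chi\in C_c^\infty(r/2,\infty)$. The coarea formula gives
$$-\int\chi'a\,dt\le\int\chi\,b\,a\,dt .$$
So $a(t)\exp(-\int_r^tb)$ agrees almost everywhere with a nonincreasing function. By (10), the left limit of that function at $r$ is at most $P+\varepsilon$. Hence
$$a(r+t)\le(P+\varepsilon)\tilde J(t)\qquad\text{for almost every }t>0 .$$

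Put $\rho_\varepsilon=\max(d-r,0)$. This function is $1$-Lipschitz and bounded by $\operatorname{diam}M$, and $|\{\rho_\varepsilon>0\}\triangle B|\le e_r(K)<\varepsilon$. For continuous $\varphi\ge0$ with compact support in $[0,\infty)$, the coarea formula now gives
$$\int_B\varphi(\rho_\varepsilon)\le\varepsilon\max\varphi+(P+\varepsilon)\int_0^\infty\varphi\,J_{\upsilon+3\varepsilon}\,dt .$$
By Arzelà–Ascoli, $\rho_\varepsilon$ converges uniformly along some sequence $\varepsilon\to0$. The limit $\rho$ is nonnegative, is $1$-Lipschitz and vanishes almost everywhere on $A$. It satisfies (1) for all such $\varphi$, and hence for all Borel $\varphi\ge0$. This proves the Tube Lemma, and with it the theorem. ∎

## References

1. I. Agol, *An improvement to Buser's inequality*, unpublished; see [4, Theorem 1.2].
2. F. J. Almgren, *Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints*, Mem. Amer. Math. Soc. 165 (1976).
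3. G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, *Sharp isoperimetric comparison on non-collapsed spaces with lower Ricci bounds*, arXiv:2201.04916.
4. B. Benson, *Sturm–Liouville estimates for the spectrum and Cheeger constant*, arXiv:1308.5936.
5. B. Benson, P. Ralli, P. Tetali, *Volume growth, curvature, and Buser-type inequalities in graphs*, arXiv:1802.01952.
6. P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982), 213–230.
7. L. Caffarelli, A. Córdoba, *An elementary regularity theory of minimal surfaces*, Differential Integral Equations 6 (1993).
8. A. Cesaroni, S. Dipierro, M. Novaga, E. Valdinoci, *Minimizers for nonlocal perimeters of Minkowski type*, arXiv:1704.03195.
9. N. Charalambous, Z. Lu, *A note on Cheeger's isoperimetric constant*, arXiv:2206.00476.
10. M. Cicalese, G. P. Leonardi, *A selection principle for the sharp quantitative isoperimetric inequality*, Arch. Ration. Mech. Anal. 206 (2012).
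11. N. De Ponti, A. Mondino, *Sharp Cheeger–Buser type inequalities in RCD(K,∞) spaces*, arXiv:1902.03835.
12. J.-H. Eschenburg, *Comparison theorems and hypersurfaces*, Manuscripta Math. 59 (1987), 295–323.
13. L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
14. M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Birkhäuser, 1999, Appendix C.
15. E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978), 451–470.
16. M. Ledoux, *A simple analytic proof of an inequality by P. Buser*, Proc. Amer. Math. Soc. 121 (1994), 951–959.
17. S. Liu, *An optimal dimension-free upper bound for eigenvalue ratios*, arXiv:1405.2213.
18. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
19. C. Mantegazza, A. C. Mennucci, *Hamilton–Jacobi equations and distance functions on Riemannian manifolds*, Appl. Math. Optim. 47 (2003).
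20. A. Mondino, D. Semola, *Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds*, arXiv:2107.12344.
21. F. Morgan, *Regularity of isoperimetric hypersurfaces in Riemannian manifolds*, Trans. Amer. Math. Soc. 355 (2003), 5041–5052.
22. M. Ritoré, *Isoperimetric Inequalities in Riemannian Manifolds*, Birkhäuser, 2023.
23. M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988).
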